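\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry,hyperref}

\newcommand{\X}{\mathscr X}
\newcommand{\cN}{\mathscr N}
\newcommand{\Nb}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\Star}{Star}
\DeclareMathOperator{\val}{val}

\numberwithin{equation}{subsection}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\title{Euler vector fields and toric strata\\ in non-archimedean mirror symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

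\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Mazzon and Pille-Schneider on the formal structure of a dlt model along a toric stratum with nef conormal bundle. We lift the Euler vector field of the normal bundle to the formal neighbourhood of the stratum. The eigenspaces of the lift identify this neighbourhood with the completed normal bundle, with no computation in the fan and no gluing of charts. The argument also applies to snc models with non-reduced special fiber.
\end{abstract}

\tableofcontents

\section*{Introduction}

Let $X$ be a maximally degenerate Calabi--Yau variety over $K=\mathbb C((t))$. Kontsevich and Soibelman \cite{KS} proposed to look for the torus fibration of the Strominger--Yau--Zaslow conjecture on the Berkovich space $X^{\mathrm{an}}$. The natural candidates are the retractions $\rho_\X\colon X^{\mathrm{an}}\to\Sk(\X)$ onto the dual complexes of models $\X$ over $R=\mathbb C[[t]]$. Nicaise, Xu and Yu \cite{NXY} showed that for a good minimal dlt model with reduced special fiber, $\rho_\X$ is an affinoid torus fibration in codimension one. Their proof compares the formal neighbourhood of a one-dimensional stratum with a toric scheme \cite[Proposition 5.4]{NXY}.

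Mazzon and Pille-Schneider extended this comparison to strata of any dimension. Their main theorem is the following; it holds with $\mathbb C$ replaced by any algebraically closed field $k$ of characteristic zero.

\begin{thmA}[\cite{MPS}]
Let $\X$ be a dlt model of a smooth $K$-variety $X$. Suppose that $\X_k$ is reduced and that its components $D_i$ are Cartier. Consider a stratum $Z$ with the following properties:
\begin{itemize}
\itemsep0pt
\item $Z$ is a proper toric variety whose open torus is $Z\setminus\bigcup_{D_i\not\supset Z}D_i$;
\item its conormal bundle $\nu^*_{Z/\X}$ is nef;
\item every $Z\cap D_i$ is connected or empty.
\end{itemize}
Then $\widehat{\X_{/Z}}$ is isomorphic to the completion of the normal bundle of $Z$ along its zero section, and $\X$ is toric along $Z$ (Definition \ref{def:toric}).
\end{thmA}

\begin{corB}[\cite{MPS}]
If moreover $\X$ is proper, then $\rho_\X$ is an affinoid torus fibration over the open star of the face $\tau_Z$.
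\end{corB}

They used these results to recover the Gross--Siebert affine structure of the quintic threefold from a non-archimedean retraction. That construction was extended to other hypersurfaces and complete intersections in \cite{PS,Yam}.

\medskip
The proof of Theorem A in \cite{MPS}, which is the only one known to us, writes down the isomorphism in coordinates on each toric chart. Most of the work goes into choosing these coordinates compatibly across the walls of the fan.

In this paper we obtain the isomorphism from one vector field. The functions on the normal bundle form the graded ring $\bigoplus_d\cI^d/\cI^{d+1}$, where $\cI$ is the ideal of $Z$. So the problem is to split the $\cI$-adic filtration multiplicatively, in such a way that $t$ is homogeneous. If a derivation $\xi$ acts on $\cI^d/\cI^{d+1}$ as multiplication by $d$ and has $t$ as an eigenvector, then its eigenspaces are such a splitting. We look for $\xi$ among the vector fields tangent to all the $D_i$. Along $Z$ these form an extension of trivial bundles, so nefness removes every obstruction.

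The argument is insensitive to multiplicities and to the connectedness of $Z\cap D_i$. It therefore proves a little more.

\begin{thmC}
Let $\X$ be a model, with possibly non-reduced special fiber, which is snc along a stratum $Z$. If $Z$ has the first two properties in Theorem A, then the conclusion of Theorem A holds.
\end{thmC}

The method has several sources. Linearizing a neighbourhood by means of vanishing theorems goes back to Grauert \cite{Gra}; a proof through foliations, for curves in surfaces, is given in \cite{CMS}. The use of toric vanishing to lift sections order by order in the present problem is taken from \cite{MPS}. The principle that an ``Euler-like'' vector field determines a tubular neighbourhood was developed for smooth manifolds by Bursztyn, Lima and Meinrenken \cite[Proposition 2.7]{BLM}; see also \cite{HH}. Proposition \ref{prop:split} below is its formal counterpart, a classical linearization argument in the style of Poincar\'e. Meinrenken \cite[\S4.2]{Mei} proves the Morse--Bott lemma by making a function an eigenvector of such a field, and we treat $t$ in the same way. Our contribution is to observe that a logarithmic Euler-like field exists along a toric stratum, and that it replaces the whole chart-by-chart construction.

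\medskip
Section \ref{sec:prel} fixes the terminology, states the standard facts we use, and reduces Theorem A to Theorem C. Section \ref{sec:proof} proves Theorem C and ends with a comparison with earlier arguments.

\section{Preliminaries}\label{sec:prel}

We fix an algebraically closed field $k$ of characteristic zero, and put $R=k[[t]]$ and $K=k((t))$.

\subsection{Models}

Let $X$ be a smooth $K$-variety of dimension $n$. A \emph{model} of $X$ is a normal, separated, flat $R$-scheme $\X$ of finite type with generic fiber $X$. Write $\X_k=\sum_i a_iD_i$. A \emph{stratum} is a connected component of the scheme-theoretic intersection of a non-empty family of the $D_i$.

We say that $\X$ is \emph{snc at} $p\in\X_k$ if $\cO_{\X,p}$ is regular and local equations of the $D_i$ through $p$ form part of a regular system of parameters. It is \emph{snc along} $Z$ if this holds at all closed points of $Z$. The model is \emph{dlt} if $(\X,\X_{k,\mathrm{red}})$ is log canonical and is snc at the generic point of each log canonical center.

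As in \cite[\S1.1]{MPS}, the dlt condition is used only through the standard fact that the strata are log canonical centers (\cite[Theorem 4.16]{Kol}, and \cite[Corollary 4.4]{NXY} over $R$). We need it in this form:
\begin{itemize}
\item[(D)] If $\X$ is dlt and $\X_k$ is reduced, then every stratum is irreducible, and $\X$ is snc at its generic point.
\end{itemize}

\subsection{Toric geometry}

Toric varieties are normal. Let $Z$ be a smooth proper toric variety of dimension $r$. Its boundary $\Delta$ has simple normal crossings. We use three textbook facts.
\begin{itemize}
\itemsep0pt
\item[(T1)] The sheaf $T_Z(-\log\Delta)$ of vector fields tangent to $\Delta$ is isomorphic to $\cO_Z^{r}$ \cite[\S4.3]{Ful}.
\item[(T2)] $H^1(Z,\mathcal L)=0$ for every nef line bundle $\mathcal L$ \cite[Theorem 9.2.3]{CLS}.
\item[(T3)] The total space of a direct sum of line bundles on $Z$ is a smooth toric variety. Its boundary consists of the preimage of $\Delta$ and the coordinate hyperplane subbundles \cite[\S7.3]{CLS}.
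\end{itemize}

\begin{defn}[\cite{NXY,MPS}]\label{def:toric}
A \emph{toric $R$-scheme} is the base change to $R$ of a toric morphism from a toric $k$-variety to $\mathbb A^1_k=\Spec k[t]$. A model $\X$ is \emph{toric along} a stratum $Z$ if $\widehat{\X_{/Z}}$ is $R$-isomorphic to the completion of a toric $R$-scheme along a stratum of its special fiber.
\end{defn}

The next lemma shows that Theorem A is a special case of Theorem C. It is observed in \cite[\S2.1]{MPS}, and we include the proof.

\begin{lem}\label{lem:snc}
Under the hypotheses of Theorem A, $\X$ is snc along $Z$.
\end{lem}

\begin{proof}
A non-empty intersection $Z\cap D_l$ with $D_l\not\supset Z$ is connected, so it is a stratum. By (D), these intersections are distinct prime divisors of $Z$. They are therefore the components of the toric boundary. It follows that every torus-fixed point $q\in Z$ is a stratum. By (D) again, $\X$ is snc at $q$. Thus $Z$ is smooth at $q$ and is cut out by exactly $n+1-r$ of the $D_i$, where $r=\dim Z$. A non-empty closed invariant subset of $Z$ contains a fixed point, so $Z$ is smooth, with snc boundary.

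Let $p\in Z$ be a closed point. The equations of the $D_l\not\supset Z$ through $p$ restrict to part of a regular system of $r$ parameters of $\cO_{Z,p}$. Lift this system and add the $n+1-r$ equations of $Z$. We get $n+1=\dim\cO_{\X,p}$ generators of the maximal ideal, as required.
\end{proof}

\subsection{Berkovich retractions}\label{sec:berk}

This subsection is needed only for Corollary B. Let $\X$ be proper and as in Theorem A. The skeleton $\Sk(\X)$ has one simplex $\tau_Y$ for each stratum $Y$. If $Y$ is the smallest stratum containing the center of $x\in X^{\mathrm{an}}$, then $\rho_\X(x)$ is the point of $\tau_Y$ with barycentric coordinates $-\log|z_i(x)|$. Here the $z_i$ are local equations of the $D_i\supset Y$, and $|t|=e^{-1}$.

The open star $\Star(\tau_Z)$ is the union of the interiors of the $\tau_Y$ with $Y\subset Z$. Its preimage is the set of points centered on $Z$, which is the generic fiber of $\widehat{\X_{/Z}}$. Over $\Star(\tau_Z)$, the map $\rho_\X$ is thus determined by the formal $R$-scheme $\widehat{\X_{/Z}}$ and the divisors $D_i$ on it.

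An \emph{affinoid torus fibration} is a map which, locally on the base, is isomorphic to the restriction of
\[
\val\colon(\mathbb G_{m,K}^n)^{\mathrm{an}}\to\mathbb R^n,\qquad x\mapsto(-\log|X_i(x)|)_i,
\]
over an open subset of $\mathbb R^n$. For a regular toric model of $\mathbb G^n_{m,K}$, the skeleton is the slice $\Sigma_1\subset\mathbb R^n$ of its fan at height one, and the retraction is the map $\val\colon\val^{-1}(\Sigma_1)\to\Sigma_1$ \cite[Example 3.5]{NXY}.

\section{Linearization along toric strata}\label{sec:proof}

We prove Theorem C in the following precise form.

\begin{thmC}
Let $\X$ be a model which is snc along a stratum $Z$. Assume that $Z$ is a proper toric variety with boundary $\Delta=\sum_{D_l\not\supset Z}Z\cap D_l$, and that $\nu^*=\nu^*_{Z/\X}$ is nef. Let $\Nb$ be the total space of the normal bundle, and let $\bar t\colon\Nb\to\mathbb A^1_k$ be the leading term of $t$ along $Z$. Then $\cN=\Nb\times_{\mathbb A^1}\Spec R$ is a toric $R$-scheme, and there is an isomorphism of formal $R$-schemes
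\[
\widehat{\X_{/Z}}\simeq\widehat{\Nb_{/Z}}=\widehat{\cN_{/Z}}.
\]
It is the identity on $Z$. It sends each $D_j\supset Z$ to the corresponding coordinate hyperplane subbundle, and each other $D_l$ to the preimage of $Z\cap D_l$.
\end{thmC}

Corollary B follows in the same way as in \cite{NXY,MPS}.

\begin{proof}[Proof of Corollary B]
By Lemma \ref{lem:snc}, Theorem C and \S\ref{sec:berk}, we may replace $\X$ by $\cN$ over $\Star(\tau_Z)$. Since $\X_k$ is reduced, the divisor of $\bar t$ is the reduced toric boundary of $\Nb$. Hence $\cN$ is a regular toric model of $\mathbb G^n_{m,K}$, and its retraction is a restriction of $\val$. Finally, $\Star(\tau_Z)$ is open in $\mathbb R^n$ because the fan of $Z$ is complete.
\end{proof}

\subsection{Notation and strategy}

Let $\cO$ be the structure sheaf of $\widehat{\X_{/Z}}$, viewed as a sheaf of $k$-algebras on $Z$, and let $\cI\subset\cO$ be the ideal of $Z$. Put
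\[
J=\{j\mid Z\subset D_j\},\qquad c=\sum_{j\in J}a_j>0,\qquad r=\dim Z.
\]
Since $\X$ is snc along $Z$, the variety $Z$ is smooth and
\begin{equation}\label{eq:gr}
\nu^*=\bigoplus_{j\in J}\cO_Z(-D_j),\qquad \cI^d/\cI^{d+1}=\Sym^d\nu^*,\qquad
\Nb=\Spec_Z\bigoplus_{d\ge0}\cI^d/\cI^{d+1}.
\end{equation}

At a closed point $p\in Z$, choose a regular system of parameters $(x_j)_{j\in J},y_1,\dots,y_r$ of $\X$ such that $x_j$ defines $D_j$, and $y_1,\dots,y_s$ define the other components through $p$. On a small neighbourhood $U\subset Z$ of $p$, the map $y\colon U\to\mathbb A^r_k$ is \'etale. So $\cO|_U\to\cO_U$ has a unique section as a map of $k[y]$-algebras, and by \eqref{eq:gr} we can write
\begin{equation}\label{eq:local}
\cO|_U=\cO_U[[x_j: j\in J]],\qquad t=u\prod_{j\in J}x_j^{a_j}\prod_{i\le s}y_i^{b_i},
\end{equation}
with $u$ a unit and $b_i>0$. In particular $t\in\cI^c$, and $\bar t$ is its class in $\cI^c/\cI^{c+1}$.

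We construct in \S\ref{sec:field} a $k$-linear derivation $\xi$ of $\cO$ such that
\begin{equation}\label{eq:euler}
(\xi-d)(\cI^d)\subset\cI^{d+1}\quad\text{for all }d\ge0,\qquad\text{and}\qquad \xi(t)=ct.
\end{equation}
Note that $\xi$ is not $R$-linear. In \S\ref{sec:iso} we read off the isomorphism from the eigenspaces of $\xi$.

\subsection{Construction of the vector field}\label{sec:field}

Let $\cT$ be the sheaf of continuous $k$-derivations of $\cO$ that preserve the ideal of each $D_i$. Such derivations also preserve $(t)$ and every $\cI^d$. By \eqref{eq:local}, the $\cO$-module $\cT$ is locally free, with basis
\begin{equation}\label{eq:basis}
x_j\partial_{x_j}\ \ (j\in J),\qquad y_1\partial_{y_1},\dots,y_s\partial_{y_s},\qquad \partial_{y_{s+1}},\dots,\partial_{y_r}.
\end{equation}
Its restriction to $Z$ fits into the usual residue sequence.

\begin{lem}\label{lem:residue}
The class $e_j$ of $x_j\partial_{x_j}$ in $\cT/\cI\cT$ does not depend on the coordinates, and there is an exact sequence
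\[
0\longrightarrow\bigoplus_{j\in J}\cO_Z\,e_j\longrightarrow\cT/\cI\cT\longrightarrow T_Z(-\log\Delta)\longrightarrow0.
\]
\end{lem}

\begin{proof}
The map on the right restricts a derivation to $\cO/\cI$. By \eqref{eq:basis} it is surjective, and the $e_j$ form a local basis of its kernel. The coefficient of $e_j$ in an element $\delta$ of the kernel is $\delta(x_j)/x_j$ modulo $\cI$. Multiplying $x_j$ by a unit $v$ changes this ratio by $\delta(v)/v$, which lies in $\cI$ because $\delta$ restricts to zero. So the coefficients, and hence the basis, are independent of the coordinates.
\end{proof}

\begin{prop}\label{prop:field}
There is a section $\xi\in H^0(Z,\cT)$ satisfying \eqref{eq:euler}.
\end{prop}

\begin{proof}
By Lemma \ref{lem:residue} and (T1), the sheaf
\[
\cI^d\cT/\cI^{d+1}\cT=\Sym^d\nu^*\otimes\cT/\cI\cT
\]
is an extension of $(\Sym^d\nu^*)^{r}$ by $(\Sym^d\nu^*)^{J}$. The summands $\cO_Z(-D_j)$ of $\nu^*$ are nef, so $\Sym^d\nu^*$ is a direct sum of nef line bundles. By (T2), we get $H^1(Z,\cI^d\cT/\cI^{d+1}\cT)=0$. Therefore all the maps
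\[
H^0(Z,\cT/\cI^{d+1}\cT)\longrightarrow H^0(Z,\cT/\cI^{d}\cT),\qquad d\ge1,
\]
are surjective, and $\sum_je_j$ lifts to a global section $\xi_0$ of $\cT=\varprojlim\cT/\cI^d\cT$.

In local coordinates, $\xi_0$ is congruent modulo $\cI\cT$ to the Euler field $E=\sum_jx_j\partial_{x_j}$. So the global function $g=\xi_0(t)/t$ satisfies
\[
g\equiv E(t)/t=c+E(u)/u\equiv c\pmod{\cI}.
\]
As $c\neq0$ in $k$, the function $g$ is invertible. Set $\xi=(c/g)\,\xi_0$. Then $\xi(t)=ct$, and still $\xi\equiv E$ modulo $\cI\cT$. Now $E$ acts on $\cI^d/\cI^{d+1}$ as multiplication by $d$, while sections of $\cI\cT$ map $\cI^d$ into $\cI^{d+1}$. This gives \eqref{eq:euler}.
\end{proof}

\subsection{Construction of the isomorphism}\label{sec:iso}

\begin{prop}\label{prop:split}
A derivation $\xi$ satisfying \eqref{eq:euler} determines a compatible system of isomorphisms of sheaves of $k$-algebras
\[
\varphi_m\colon\cO/\cI^m\xrightarrow{\ \sim\ }\bigoplus_{d<m}\cI^d/\cI^{d+1},\qquad m\ge1,
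\]
with $\varphi_1=\mathrm{id}$ and $\varphi_m(t)=\bar t$. They send every $\xi$-stable ideal to its ideal of leading terms.
\end{prop}

\begin{proof}
Put $\cA=\cO/\cI^m$ and $\cA_d=\ker(\xi-d)\subset\cA$. By \eqref{eq:euler}, the operator $\prod_{0\le e<m}(\xi-e)$ vanishes on $\cA$. The integers $e$ are distinct in $k$, so $\cA=\bigoplus_{0\le e<m}\cA_e$. Moreover,
\[
\cI^d\cA=\bigoplus_{e\ge d}\cA_e.
\]
Indeed, the left side is killed by $\prod_{d\le e<m}(\xi-e)$, so it lies in the right side. Conversely, $\prod_{0\le e<d}(\xi-e)$ maps $\cA$ into the left side and is an automorphism of the right side.

It follows that the projection $\cA_d\to\cI^d/\cI^{d+1}$ is bijective for $d<m$. Let $\varphi_m$ be the direct sum of these projections. It is multiplicative, because $\cA_d\cA_e\subset\cA_{d+e}$ by the Leibniz rule. The $\varphi_m$ are compatible, because the truncation maps commute with $\xi$. We have $t\in\cA_c$, so $\varphi_m(t)=\bar t$. Finally, a $\xi$-stable ideal is the sum of its intersections with the $\cA_d$, which gives the last assertion.
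\end{proof}

\begin{proof}[Proof of Theorem C]
By \eqref{eq:gr}, Propositions \ref{prop:field} and \ref{prop:split} give an isomorphism $\widehat{\X_{/Z}}\simeq\widehat{\Nb_{/Z}}$ over $k$ which is the identity on $Z$ and matches $t$ with $\bar t$. These two functions are nilpotent on each infinitesimal neighbourhood of $Z$, and $R/(t^m)=k[t]/(t^m)$. Hence $\widehat{\Nb_{/Z}}=\widehat{\cN_{/Z}}$, and the isomorphism is over $R$. The ideals of the $D_i$ are $\xi$-stable, so their images are as stated.

It remains to see that $\cN$ is toric. By (T3), $\Nb$ is a toric variety, and by \eqref{eq:local} the zero set of $\bar t$ is its boundary. Thus $\bar t$ is a non-constant invertible function on the open torus, that is, a scalar multiple of a non-trivial character. Move the origin of the torus to a point where $\bar t=1$. Then $\bar t$ is a character, and $\bar t\colon\Nb\to\mathbb A^1_k$ is a toric morphism. The zero section is the intersection of the coordinate hyperplane subbundles, so it is a stratum of $\cN_k$.
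\end{proof}

Together with Lemma \ref{lem:snc}, this proves Theorem A.

\subsection{Comparison with earlier arguments}

\begin{enumerate}
\item The proof in \cite[\S2]{MPS} also uses (D), (T2) and (T3). For each maximal cone of the fan of $Z$, it defines $n+1$ divisors through determinants and lifts trivializations of their line bundles (\S\S2.2--2.3 there). It computes how these data change across a wall in terms of intersection numbers (\S2.4). It then transports them along paths of adjacent cones, checks independence of the path, and extracts a root of a unit to obtain maps over $R$. Finally it glues these maps and proves invertibility by a criterion for closed immersions of formal schemes (\S2.5).

Propositions \ref{prop:field} and \ref{prop:split} replace all of these steps, and the one additional toric input is (T1). A single section is lifted. The map it defines is global and bijective by construction, and compatibility with $R$ is obtained by multiplying $\xi_0$ by a unit.

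\item The curves in \cite[Proposition 5.4]{NXY} lie in snc models whose special fiber may be non-reduced, a case that Theorem A leaves out. Theorem C covers both situations, since the multiplicities affect only the value of $c$.

\item The linearization step used the toric structure and nefness only through the vanishing
\[
H^1(Z,\Sym^d\nu^*)=H^1\bigl(Z,T_Z(-\log\Delta)\otimes\Sym^d\nu^*\bigr)=0\qquad(d\ge1).
\]
It is thus a logarithmic version of Grauert's criterion \cite{Gra}. The ordinary version, whose obstructions lie in $H^1(Z,\nu\otimes\Sym^{d+1}\nu^*)$ and $H^1(Z,T_Z\otimes\Sym^d\nu^*)$, does not suffice here. For example, Theorem A allows $Z=\mathbb P^1$ with $\nu=\cO_Z\oplus\cO_Z(-2)$, and then the first of these groups is non-zero for every $d$. Requiring tangency to the $D_i$ replaces both $\nu$ and $T_Z$ by trivial bundles.
\end{enumerate}

\end{document}
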